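\documentclass[preprint,onecolumn,aps,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{slashed}
\newcommand{\sla}[1]{\slashed{#1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tb}{\bar\tau}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\nn}{\nonumber\\}

\begin{document}

\title{Analytic Virtual Corrections for Higgs Plus Jet Production\\ to All Orders in the Heavy Mass Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using $D$-dimensional unitarity, I obtain in closed form the one-loop $gg\to Hg$ and $q\bar q\to Hg$ amplitudes of the Higgs effective theory for operators of arbitrary dimension. The formulas cover gluon and quark operators, keep the full dependence on $N_c$ and $n_f$, and are exact in the dimensional regulator, so they contain all rational terms. Together with the known amplitudes of the leading operator, they give the massless-loop part of the two-loop top quark amplitudes at every order in $1/m_t$.
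\end{abstract}

\maketitle

\section{Introduction}

A Higgs boson recoiling against a hard jet resolves the heavy loop that couples it to gluons. In the effective theory this appears as a tower of operators suppressed by powers of the heavy mass $M$, and more of the tower matters as the transverse momentum grows.

The loop amplitudes of this tower have been found one order at a time. Neill computed the one-loop amplitudes at relative order $M^{-2}$ \cite{Neill}. Dawson, Lewis and Zeng completed the next-to-leading order calculation for those operators \cite{DLZ}, and Jin and Yang took them to two loops \cite{JY}. Jin, Ren and Yang reached two loops and relative order $M^{-12}$ in the pure gluon theory, leaving operators with quarks open \cite{JRY}. Complete one-loop amplitudes of several operators $\tr F^n$ are in \cite{AH}, and the leading operator is now known at three loops \cite{GMR}. For the top quark itself, the two-loop amplitude has been expanded to relative order $m_t^{-4}$ \cite{Expand} and evaluated numerically at finite mass \cite{Exact}.

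What is known for arbitrary operators is less complete. Anomalous dimensions follow from phase space integrals of tree amplitudes \cite{Dil,PW}. Wilhelm gave the one-loop amplitude of any operator with its minimal number of legs in $\mathcal N=4$ Yang-Mills theory, up to rational terms \cite{Wilhelm}.

In this paper I solve the one-loop three-parton problem in QCD for the whole tower at once, including quarks and rational terms. The result is Eqs.~(\ref{master}) and (\ref{g1})--(\ref{u2m}). It expresses the amplitude of any operator through its tree amplitude and the finite sums (\ref{A})--(\ref{C}). I am not aware of an earlier formula valid at all orders. The advance is in operator dimension and field content, and it does not replace the two-loop results for the lower orders.

\section{The Basis}

Consider all interactions $H\mathcal O$ with $\mathcal O$ a gauge invariant scalar made of gluons and $n_f$ massless quarks. I take $\mathcal O$ even under $C$ and $P$, with indices contracted by the metric, and invariant under the chiral flavor symmetry. This includes everything generated by a top quark loop in QCD.

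Modulo the equations of motion, operators are graded by their length, the smallest number of partons for which they have a tree amplitude. The operators of length two are $m_h^{2k}HFF$ \cite{JRY}, and their one-loop amplitudes are known \cite{Schmidt}. Operators of length four or more do not contribute, as shown in the next section. This leaves length three.

Write the amplitudes as
\begin{equation}
\mathcal M(1_g,2_g,3_g)=if^{\mathsf{abc}}G,\qquad \mathcal M(1_q,2_{\bar q},3_g)=t^{\mathsf c}Q ,
\end{equation}
since charge conjugation excludes $d^{\mathsf{abc}}$. Let $F_i^{\mu\nu}=p_i^\mu\varepsilon_i^\nu-\varepsilon_i^\mu p_i^\nu$ and
\begin{equation}
T=\tr(F_1F_2F_3),\qquad U_3=\tr(F_1F_2)\,p_1\!\cdot\! F_3\!\cdot\! p_2,\qquad
Q_i=\bar u_1\gamma_\mu v_2\,F_3^{\mu\nu}p_{i\nu},
\end{equation}
with $U_1,U_2$ defined cyclically. The general tree amplitude of length three is
\begin{equation}
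G^{(0)}=\beta\,T+\alpha_1U_1+\alpha_2U_2+\alpha_3U_3,\qquad Q^{(0)}=b_1Q_1+b_2Q_2 ,\label{tree}
\end{equation}
with coefficients polynomial in $s_{12},s_{13},s_{23}$.

For gluons this is the classification of \cite{JRY}: every such operator arises from $\tr(FFF)$ or $\tr(D_\mu F_{\rho\sigma}D_\nu F^{\rho\sigma}F^{\mu\nu})$ by inserting contracted pairs of derivatives. For quarks, chirality and the Dirac equation leave only $\bar u\sla\varepsilon_3v$ and $(\varepsilon_3\cdot p_i)\,\bar u\sla p_3v$ with $i=1,2$. Gauge invariance fixes the first coefficient in terms of the other two, which gives (\ref{tree}).

Bose symmetry makes $\beta$ symmetric and $\alpha_3$ symmetric under $s_{13}\leftrightarrow s_{23}$, with $\alpha_{1},\alpha_2$ its cyclic images. Charge conjugation makes $b_2$ the image of $b_1$ under $s_{13}\leftrightarrow s_{23}$. The operators $HFFF$ and $HFDJ$ of \cite{Neill} are the cases of constant $\beta$ and constant $b_1=b_2$.

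In four dimensions the helicity amplitudes are
\begin{align}
G(+++)&=\big[\beta-\tfrac12(s_{23}\alpha_1+s_{13}\alpha_2+s_{12}\alpha_3)\big]T, & G(++-)&=\alpha_3U_3,\nn
Q(-+-)&=b_1Q_1, & Q(-++)&=b_2Q_2 ,\label{hel}
\end{align}
where, up to constants, $T$, $U_3$, $Q_1$ and $Q_2$ become $[12][23][31]$, $[12]^3\langle13\rangle\langle23\rangle$, $\langle13\rangle^2[12]$ and $\langle12\rangle[23]^2$.

\section{Methods}

The tensor rank of the loop integrals grows without bound along the tower, but their topology does not change. Take an operator whose vertices all have at least three parton legs. If the loop avoids the operator vertex, it is an on-shell self-energy or a tadpole, and it vanishes. If the loop passes through the vertex, it has a scale only when two external partons attach to the rest of the loop. The vertex then has exactly three legs, one of them the remaining external parton, which I call the spectator. Longer operators therefore give zero. The same counting underlies the non-renormalization theorem of \cite{BPS}.

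The surviving diagrams are bubbles and one-mass triangles in a single invariant $s_{ij}$. In $D=4-2\epsilon$ dimensions each reduces to the scalar bubble times a rational function. Hence the unrenormalized amplitude is exactly
\begin{equation}
\mathcal M^{(1)}=\frac{\alpha_s}{4\pi}\sum_{i<j}I(s_{ij})\,\widetilde{\mathcal M}_{ij},\qquad
I(s)=\frac{\Gamma(1+\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(1-2\epsilon)}\,
\frac{1}{\epsilon(1-2\epsilon)}\Big(\frac{4\pi\mu^2}{-s-i0}\Big)^{\epsilon}.\label{master}
\end{equation}
The coefficient is the ratio of the $D$-dimensional cut \cite{Dcut} to the cut of the bubble:
\begin{equation}
\widetilde{\mathcal M}_{ij}=\frac1{g_s^2}\Big\langle\sum_{\rm states}\mathcal M_4(l_1l_2\to ij)\,\mathcal M^{(0)}(l_1,l_2,\text{spectator})\Big\rangle .\label{cut}
\end{equation}
Here $\mathcal M_4$ is the QCD tree amplitude, the sum runs over physical states with a factor $\frac12$ for two gluons, and $\av{\cdots}$ is the normalized average over the direction of $l_1$ in the rest frame of the pair. I evaluate (\ref{cut}) in decay kinematics. It is rational, so the result holds in every crossed channel.

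\section{Conventions}

All partons are outgoing, $\tr(t^{\mathsf a}t^{\mathsf b})=\frac12\delta^{\mathsf{ab}}$ and $D_\mu=\partial_\mu-ig_sA_\mu$. The tensor and Dirac algebra is done in $D_s=4+2\kappa$ dimensions, with $\kappa=-\delta\epsilon$. As in \cite{Neill}, $\delta=1$ is the 't~Hooft-Veltman scheme and $\delta=0$ the four dimensional helicity scheme. For $\delta=1$ the formulas also hold for $D$-dimensional external states. I write $h=1-\epsilon$.

In the rest frame of the pair, its momenta are $\omega(1,\pm a)$, the cut momenta are $\omega(1,\pm n)$, and the spectator has momentum $E(1,k)$. The first parton of the pair moves along $+a$. Products of spatial vectors are Euclidean, and
\begin{equation}
z=a\cdot k,\qquad \xi=n\cdot k,\qquad c=n\cdot a,\qquad \tau=\tfrac12(1-c),\qquad\tb=\tfrac12(1+c).
\end{equation}
Let $s$ be the invariant of the pair, and let $w$ and $d=wz$ be the sum and difference of the other two:
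\begin{align}
(12):&\quad s=s_{12},\quad w=s_{13}+s_{23},\quad d=s_{23}-s_{13},\nn
(13):&\quad s=s_{13},\quad w=s_{12}+s_{23},\quad d=s_{23}-s_{12}.
\end{align}
The tree amplitude in (\ref{cut}) has the same $s$ and $w$, with $z$ replaced by $\xi$. Its coefficients are thus polynomials in the single variable $\xi$.

Polarizations are $\varepsilon_i=(0,e_i)$. I write $(ij)=e_i\cdot e_j$, $a_i=a\cdot e_i$, $k_i=k\cdot e_i$ and $n_i=n\cdot e_i$. Primes on labels mark cut gluons, so $a_1'=a\cdot e_1'$. For a spatial vector, $\sla x=x^i\gamma_i$ and $\sla x^2=-x\cdot x$.

In the $(12)$ channel $a_1=a_2=k_3=0$. Define $\Lambda=2\omega^2E$ and
\begin{equation}
S_1=(12)a_3,\quad S_2=k_1(23)+k_2(13),\quad S_3=k_1k_2a_3,\quad S_4=k_1(23)-k_2(13).
\end{equation}
Direct evaluation gives
\begin{align}
T&=\Lambda(S_4-S_1), & U_1&=\tfrac12\Lambda[wS_3-s_{23}(S_2+S_4)],\nn
U_3&=\Lambda sS_1, & U_2&=\tfrac12\Lambda[wS_3+s_{13}(S_2-S_4)].
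\end{align}
So $G=\Lambda\sum_ig_iS_i$, where
\begin{equation}
g_1=s\alpha_3-\beta,\quad g_2=\tfrac12(s_{13}\alpha_2-s_{23}\alpha_1),\quad
g_3=\tfrac w2(\alpha_1+\alpha_2),\quad g_4=\beta-\tfrac12(s_{13}\alpha_2+s_{23}\alpha_1),\label{gdef}
\end{equation}
and conversely
\begin{equation}
\alpha_{1,2}=\frac{(1\mp z)g_3\mp2g_2}{w},\qquad \beta=g_4-zg_2+\tfrac12(1-z^2)g_3,\qquad\alpha_3=\frac{g_1+\beta}{s}.\label{ginv}
\end{equation}
The quark current is $\bar u_1\gamma^\mu v_2=\omega(0,j)$ with $j\cdot a=0$, and I treat $j$ as one more polarization label. Then $Q=\Lambda[f_1(j3)+f_2k_ja_3]$, where
\begin{equation}
f_1=\tfrac12[(1-z)b_1+(1+z)b_2],\quad f_2=\tfrac12(b_1-b_2),\qquad b_{1,2}=f_1+(z\pm1)f_2 .\label{fdef}
\end{equation}

In the $(13)$ channel $a_3=0$. With $R_1=\bar u_1\sla e_3v_2$ and $R_2=k_3\,\bar u_1\gamma_0v_2$ one has $Q=-\frac12(u_1R_1+u_2R_2)$, where the coefficients are
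\begin{equation}
u_1=s_{13}b_1+s_{23}b_2,\quad u_2=wb_2,\qquad b_1=\frac{u_1-\frac12(1+z)u_2}{s},\quad b_2=\frac{u_2}{w}.\label{udef}
\end{equation}
From here on the external spinors are written $\bar u$ and $v$.

\section{Constructing the Cut Integrands}

Set $\omega=1$, so that the exchange propagators are $-1/(4\tau)$ and $-1/(4\tb)$. The polarization sum of a cut gluon is $P=1-nn$, with $\tr P=2+2\kappa$. In this section $g_i,f_i,u_i$ are the tree coefficients as functions of $\xi$, and
\begin{gather}
\lambda=g_2+\xi g_3,\qquad\theta=\kappa g_1+\xi g_2+\tfrac12(1+\xi^2)g_3,\qquad\phi=f_1+\xi f_2,\nn
u_0=u_1-\xi u_2,\qquad\rho=2\kappa u_1-(1-\xi)u_2 .\label{abbr}
\end{gather}

\subsection{Gluon Pair to Gluon Pair}

The Feynman rules give $\mathcal M_4=-2g_s^2(\mathbf T_1\cdot\mathbf T_2)\,\mathcal N/\tau+(1'\leftrightarrow2')$, where $\mathbf T_1\cdot\mathbf T_2$ is the $t$-channel color factor. It equals $-N_c/2$ on $f^{\mathsf{abc}}$, and the second term cancels the Bose factor. The three-gluon vertices give the currents
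\begin{equation}
J_1=(11')(2,a+n)-2(0,a_1'e_1+n_1e_1'),\qquad J_2=(22')(2,-a-n)+2(0,a_2'e_2+n_2e_2').\label{J}
\end{equation}
Adding the contact and $s$-channel graphs,
\begin{align}
\mathcal N={}&\tfrac18J_1^\mu J_{2\mu}+\tau\big[(12')(21')-\tfrac12(11')(22')-\tb(12)(1'2')\big]\nn
={}&\tb(11')(22')+\tau(12')(21')-\tau\tb(12)(1'2')+\tfrac12\big[(12)a_1'a_2'+(1'2')n_1n_2\big]\nn
&+\tfrac12n_2\big[(12')a_1'-(11')a_2'\big]+\tfrac12n_1\big[(21')a_2'-(22')a_1'\big].\label{N}
\end{align}
The tree amplitude is $\Lambda\,e_1'\cdot(\Sigma+\Omega)\cdot e_2'$, with
\begin{equation}
\Sigma=P\,\Xi\,P,\qquad\Xi=g_1n_3\,1+g_2(ke_3+e_3k)+g_3n_3\,kk,\qquad\Omega=g_4P(ke_3-e_3k)P .
\end{equation}
Contracting (\ref{N}) with $\Omega$ gives $g_4\Delta$, where $\Delta$ is the determinant of the products of $(n,k,e_3)$ with $(a,e_1,e_2)$. Writing $\Xi_{xy}=x\cdot\Xi\cdot y$, the contraction with $\Sigma$ is
\begin{align}
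&e_1\cdot\Sigma\cdot e_2+(12)\big(\tfrac12a\cdot\Sigma\cdot a-\tau\tb\,\tr\Sigma\big)+\tfrac12n_1n_2\tr\Sigma\nn
&\quad=\Xi_{12}-n_1\Xi_{2n}-n_2\Xi_{1n}+(12)\big(\tfrac12\Xi_{aa}-c\,\Xi_{an}+\tfrac12\Xi_{nn}\big)\nn
&\qquad+\tfrac12(\tr\Xi+\Xi_{nn})\big[n_1n_2-2\tau\tb(12)\big].
\end{align}
This cut therefore contributes $\Lambda N_c\av{X_{gg}/\tau}$ to $\widetilde G_{12}$, where
\begin{align}
X_{gg}={}&g_2S_2+g_3n_3k_1k_2-\lambda n_3(n_1k_2+n_2k_1)-\xi g_2[n_1(23)+n_2(13)]\nn
&+\theta n_3[n_1n_2-2\tau\tb(12)]+g_4\Delta\nn
&+(12)\big\{n_3\big[g_1+(\xi-z)g_2+\tfrac12(\xi-z)^2g_3+2\tau z\lambda\big]+a_3g_2(z-c\xi)\big\}.\label{Xgg}
\end{align}

\subsection{Cuts with a Quark Pair}

For a cut quark pair the tree amplitude is $-\Lambda\,\bar u(l_1)\sla Vv(l_2)$, with
\begin{equation}
V=f_1e_3+f_2n_3k-\phi\,n_3n,\qquad V\cdot n=0.
\end{equation}
The spin sums turn it into $-\Lambda\,\sla l_1\sla V\sla l_2=2\Lambda(1-\gamma_0\sla n)\sla V$. The amplitude for annihilation into two gluons is
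\begin{equation}
\mathcal M_4=g_s^2\,t^{\mathsf b}t^{\mathsf a}\,\bar v(l_2)\Big[\frac{\sla e_2(\sla n-\sla a)\sla e_1}{4\tau}+\frac{(12)}2\sla a\Big]u(l_1)+(1\leftrightarrow2).\label{ann}
\end{equation}
Charge conjugation makes $V$ even in $n$. The two orderings then cancel in the $d^{\mathsf{abc}}$ part of $\tr(t^{\mathsf b}t^{\mathsf a}t^{\mathsf c})=\frac14(d-if)^{\mathsf{abc}}$ and add in the $f^{\mathsf{abc}}$ part. Taking the Dirac trace, the contribution to $\widetilde G_{12}$ is $-\Lambda n_f\av{X_{gq}/\tau}$ with
\begin{equation}
X_{gq}=n_2\,e_1\cdot V+n_1\,e_2\cdot V+c\,(12)\,a\cdot V .\label{Xgq}
\end{equation}

For external quarks the Dirac equations read $\bar u\sla a=-\bar u\gamma_0$ and $\sla av=\gamma_0v$. If $x,y\perp a$, both $\gamma_0$ and $\sla a$ commute with $[\sla x,\sla y]$. Moving them to either end of the string gives
\begin{equation}
\bar u\gamma_0[\sla x,\sla y]v=\bar u\sla a[\sla x,\sla y]v=0 .\label{three}
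\end{equation}

The two-gluon cut uses the conjugate of (\ref{ann}), with color factor $-N_c/2$. The tensor $\Omega$ enters only through an antisymmetrized product of three Dirac matrices. After averaging, that product is contracted with $a\wedge k\wedge e_3$ and vanishes by (\ref{three}). The remainder contributes $-\frac14\Lambda N_c\av{X_{qg}/\tau}$ to $\widetilde Q_{12}$, where
\begin{align}
X_{qg}={}&j\cdot\Sigma\cdot a+\tfrac12c\,n_j\tr\Sigma\nn
={}&g_2[k_ja_3+z(j3)]+zg_3n_3k_j-n_j(z\lambda n_3+\xi g_2a_3)\nn
&-c[\lambda n_3k_j+\xi g_2(j3)]+c\,\theta\,n_jn_3 .\label{Xqg}
\end{align}

Gluon exchange between the quarks gives $\Lambda\,\bar u\gamma^\mu\sla l_1\sla V\sla l_2\gamma_\mu v/(8N_c\tau)$. Here
\begin{equation}
\gamma^\mu\sla l_1\sla V\sla l_2\gamma_\mu=4(1+\gamma_0\sla n)\sla V+4\kappa(1-\gamma_0\sla n)\sla V ,
\end{equation}
and (\ref{three}) implies $\bar u\gamma_0\sla n\sla Vv=\bar u[c\sla V-(a\cdot V)\sla n]v$. With the annihilation graph, the quark cut contributes $-\Lambda\av{X_{qq}/(N_c\tau)+n_f\,j\cdot V}$ to $\widetilde Q_{12}$, where
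\begin{equation}
X_{qq}=j\cdot V-(1-\kappa)\big(\tau\,j\cdot V+\tfrac12n_j\,a\cdot V\big).\label{Xqq}
\end{equation}

\subsection{Quark and Gluon}

In the $(13)$ channel I drop the overall factor $-\frac12$ in $Q$, which is common to tree and loop. Including the quark spin sum, the tree amplitude for gluon polarization $Px$ is
\begin{equation}
\psi(x)=\sla l_1\big[u_1\sla x+(u_2\,x\cdot k+u_0\,x\cdot n)\gamma_0\big]v .
\end{equation}
Using $\sla kv=-\gamma_0v$, its Dirac trace is $\chi=\sum_{e'}\sla e'\psi(e')=(2u_0+\rho)\sla l_1v$. Let $J$ be the current $J_2$ of (\ref{J}) for gluon 3. The three Compton graphs have numerators
\begin{align}
\mathcal N_s&=2\bar u\sla e_3\gamma_0\chi,\nn
\mathcal N_t&=\textstyle\sum_{e'}\bar u\sla J\psi(e')=4\bar u\gamma_0\psi(e_3)+2\bar u\sla e_3\psi(a)+2n_3\bar u\chi,\nn
\mathcal N_u&=\textstyle\sum_{e'}\bar u\sla e'(\sla n+\sla a)\sla e_3\psi(e')=\mathcal N_s-\mathcal N_t ,
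\end{align}
where I used $\sla n\psi=-\gamma_0\psi$. With their color factors they sum to
\begin{equation}
-\frac{C_F\mathcal N_s}{4}+\frac{N_c\mathcal N_t}{8\tau}-\frac{\mathcal N_u}{8N_c\tb}
=\frac14\Big(\frac{N_c}{\tau}+\frac1{N_c\tb}\Big)X_{13},\qquad X_{13}=\tfrac12(\mathcal N_t-\tau\mathcal N_s).\label{compton}
\end{equation}
Define $W_0=\bar u\gamma_0v$, $W_n=\bar u\sla nv$ and $Z=\bar u\sla e_3\gamma_0\sla nv$. The strings that occur reduce as
\begin{align}
\bar u\gamma_0\sla l_1\sla e_3v&=R_1+Z-2n_3W_0, & \bar u\gamma_0\sla l_1\gamma_0v&=W_0-W_n,\nn
\bar u\sla e_3\sla l_1\sla av&=(1-2c)R_1+Z, & \bar u\sla e_3\sla l_1\gamma_0v&=R_1-Z .
\end{align}
Therefore
\begin{align}
X_{13}={}&R_1[(3-2c)u_1+zu_2+cu_0]+Z[3u_1-zu_2-cu_0]-\tau(2u_0+\rho)(R_1+Z)\nn
&+n_3[(\rho-4\xi u_2)W_0+\rho W_n]+2u_2k_3(W_0-W_n).\label{X13}
\end{align}
The average will replace $n$ by $a$ or $k$. Under $n\to a$ one has $(Z,W_n)\to(R_1,-W_0)$, and under $n\to k$ one has $(Z,W_n)\to(-R_1,-W_0)$.

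\section{Angular Integration}

Each integrand is a polynomial in $\xi$ times a few components of $n$, with at most one propagator. All the averages follow from one generating function.

Take $m=0$ or $1$ and $\epsilon<0$. The function $(1-c)^{-m}(1-\zeta\xi)^{m-2h}$ is homogeneous of degree $2-D$ in the null vector $(1,n)$. Its average is therefore a Lorentz invariant function of $(1,a)$ and $(1,\zeta k)$, as for any conformal integral \cite{SD}. Homogeneity in these two vectors fixes
\begin{equation}
\av{(1-c)^{-m}(1-\zeta\xi)^{m-2h}}=\frac{(h)_{-m}}{2^m(2h)_{-m}}\,(1-\zeta z)^{-m}(1-\zeta^2)^{m-h},\label{conf}
\end{equation}
where $(x)_p=\Gamma(x+p)/\Gamma(x)$. The constant is the value at $\zeta=0$, where $\tau$ has weight $(\tau\tb)^{h-1}$.

Expanding (\ref{conf}) in $\zeta$ gives every moment of $\xi$. Summing the moments,
\begin{equation}
\av{\frac{e^{n\cdot x}}{(1-c)^m}}=\Phi_{-m,m}(x),\qquad
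\Phi_{r,m}(x)=\sum_{p,q\ge0}\frac{2^r(h)_{r+p}(m)_q}{(2h)_{2r+m+2p+q}}\,\frac{(x^2)^p(a\cdot x)^q}{p!\,q!}.\label{Phi}
\end{equation}
Term by term,
\begin{equation}
\partial\Phi_{r,m}/\partial x^i=x^i\,\Phi_{r+1,m}+m\,a^i\,\Phi_{r,m+1}.\label{rec}
\end{equation}
This recursion performs the whole tensor reduction.

Now put $x=\zeta k$, and define linear maps $A_r,B_r,C_r$ that send $e^{\zeta\xi}$ to $2\Phi_{r-1,1}$, $2\Phi_{r-1,2}$ and $\Phi_{r,0}$. They turn polynomials in $\xi$ into polynomials in $z$:
\begin{align}
A_r[\xi^L]&=\frac{2^rL!}{(2h)_{L+2r-1}}\sum_{2p+q=L}\frac{(h)_{p+r-1}}{p!}\,z^q,\label{A}\\
B_r[\xi^L]&=\frac{2^rL!}{(2h)_{L+2r}}\sum_{2p+q=L}\frac{(h)_{p+r-1}}{p!}\,(q+1)z^q,\label{B}\\
C_r[\xi^{2p}]&=\frac{2^r(2p)!\,(h)_{p+r}}{p!\,(2h)_{2p+2r}},\qquad C_r[\xi^{2p+1}]=0 .\label{C}
\end{align}
An explicit $z$ inside a bracket is treated as a constant. On functions, a prime or $\partial$ means $d/d\xi$.

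A factor $\zeta$ from (\ref{rec}) differentiates $e^{\zeta\xi}$. So for any polynomial $g(\xi)$, any vector $x$ and any $y\perp a$,
\begin{align}
\av{g/\tau}&=A_0g,\qquad\av{g\,n/\tau}=a\,B_0g+k\,A_1g',\nn
\av{g\,(n\cdot x)(n\cdot y)/\tau}&=(x\cdot y)A_1g+(y\cdot k)\big[(x\cdot a)B_1g'+(x\cdot k)A_2g''\big],\nn
\av{g}&=C_0g,\qquad\av{g\,n}=k\,C_0[\xi g].\label{rules}
\end{align}
In the $(12)$ channel one also needs
\begin{equation}
\av{g\,n_1n_2n_3/\tau}=S_1B_1g+S_2A_2g'+S_3B_2g'',\qquad\av{g\,n\,n_3}=e_3\,C_1g .\label{rules2}
\end{equation}
Factors of $c$ are removed with $c/\tau=1/\tau-2$. Averages with $1/\tb$ follow from $a\to-a$. I write $\bar A_r,\bar B_r$ for (\ref{A}) and (\ref{B}) with $z^q\to(-z)^q$.

For the lowest moments, put $\eta=-1/\epsilon$ and $\nu=1/[h(2h+1)]$:
\begin{equation}
\begin{array}{c|ccc}
 & 1 & \xi & \xi^2\\ \hline
A_0 & 2+\eta & \eta z & (\eta z^2+1)/h\\
B_0 & \eta & \eta z/h & \nu(3\eta z^2+1)\\
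A_1 & 1/h & \nu z & \nu(z^2+h)/(h+1)
\end{array}\label{table}
\end{equation}
Also $B_1[1]=\nu$, $B_1[\xi]=\nu z/(h+1)$, $A_2[1]=h\nu/(h+1)$ and $C_0[\xi^2]=C_1[1]=h\nu$.

\section{Calculating with $HFFF$}

As an example take $G^{(0)}=\beta T$, which is $HFFF$ with any number of contracted derivatives. Then $g_4=-g_1=\beta$, $\theta=-\kappa\beta$ and $g_2=g_3=0$.

\subsection{Gluon Coefficient}

The integrand (\ref{Xgg}) is $\beta\{\Delta-(12)n_3-\kappa n_3[n_1n_2-2\tau\tb(12)]\}$. In $\Delta$ only the replacement $n\to a$ survives, and it gives $S_4$. So
\begin{equation}
\widetilde G_{12}=N_c\,T\,B_0\beta-\kappa N_c\Lambda\big[S_1(B_1-C_1)\beta+S_2A_2\beta'+S_3B_2\beta''\big].
\end{equation}

\subsection{Quark Coefficient}

Only the last term of (\ref{Xqg}) is present, and
\begin{equation}
\widetilde Q_{12}=\tfrac14\kappa N_c\Lambda\big[(j3)(A_1-2C_1)\beta+k_ja_3B_1\beta'\big].
\end{equation}
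For $\delta=0$ this whole family of operators thus has vanishing $(++-)$ and $q\bar qg$ amplitudes, to all orders in $\epsilon$.

\subsection{Full Amplitude}

For $\beta=1$,
\begin{equation}
G^{(1)}=-\frac{\alpha_s}{4\pi}\frac{N_c}{\epsilon}\,T\sum_{i<j}I(s_{ij})+O(\epsilon),\qquad
Q^{(1)}=-\frac{\alpha_s}{4\pi}\frac{\delta N_c}{12}(Q_1+Q_2)+O(\epsilon).
\end{equation}
The quark amplitude is proportional to $\delta$, as found in \cite{Neill}. At $\delta=1$ it agrees in sign and size with Eq.~(75) of \cite{DLZ}.

The gluon amplitude has the factor $-1/[\epsilon^2(1-2\epsilon)]$ where \cite{Neill} has $(1-4\epsilon)/[\epsilon^2(1-2\epsilon)]$. Apart from the overall sign, the two differ in the relative sign of bubble and triangle. The signs found here are those required by the infrared poles and the known anomalous dimension, as checked below.

\section{Results}

\subsection{Arbitrary Operators}

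Given any tree amplitude (\ref{tree}), form $g_i,f_i,u_i$ from (\ref{gdef}), (\ref{fdef}) and (\ref{udef}) with $z\to\xi$, and use the abbreviations (\ref{abbr}). Applying (\ref{rules}) and (\ref{rules2}) to (\ref{Xgg}) and (\ref{Xgq}) gives $\widetilde G_{12}=\Lambda\sum_i\tilde g_iS_i$, with
\begin{align}
\tilde g_1={}&N_c\Big\{B_0\big[g_1+(\xi-z)g_2+\tfrac12(\xi-z)^2g_3\big]-A_0[(\xi-z)g_2]+2C_0[\xi g_2]+(B_1-C_1)\theta\Big\}\nn
&-n_f\Big\{zA_1f_1'-B_0[(\xi-z)f_2]-2(B_1-C_1)\phi\Big\},\label{g1}\\
\tilde g_2={}&N_c\Big\{A_0g_2-A_1[\lambda+(\xi g_2)']+A_2\theta'\Big\}-n_f\Big\{A_1[f_1'+f_2]-2A_2\phi'\Big\},\\
\tilde g_3={}&N_c\Big\{B_0g_3-2B_1\lambda'+B_2\theta''\Big\}-2n_f\Big\{B_1f_2'-B_2\phi''\Big\},\\
\tilde g_4={}&N_c\,B_0g_4 .
\end{align}
The other two gluon channels are cyclic permutations.

From (\ref{Xqg}) and (\ref{Xqq}), $\widetilde Q_{12}=\Lambda[\tilde f_1(j3)+\tilde f_2k_ja_3]$, with
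\begin{align}
\tilde f_1={}&-\frac{N_c}4\Big\{A_0[(z-\xi)g_2]+2C_0[\xi g_2]-zA_1\lambda+(A_1-2C_1)\theta\Big\}-n_f\big\{C_0f_1-C_1\phi\big\}\nn
&-\frac1{N_c}\Big\{A_0f_1-A_1\phi-(1-\kappa)\big(C_0f_1+\tfrac12A_1[zf_2-\phi]\big)\Big\},\\
\tilde f_2={}&-\frac{N_c}4\Big\{A_0g_2+B_0[zg_3-\lambda]-A_1(\xi g_2)'+B_1[\theta'-z\lambda']\Big\}\nn
&-\frac1{N_c}\Big\{B_0f_2-B_1\phi'-\tfrac12(1-\kappa)\big(A_1f_1'+B_1[zf_2'-\phi']\big)\Big\}.
\end{align}

In (\ref{compton}) and (\ref{X13}), put $c=1-2\tau$ in the $N_c$ term and $c=2\tb-1$ in the $1/N_c$ term. Then $\widetilde Q_{13}=-\frac12(\tilde u_1R_1+\tilde u_2R_2)$ with $\tilde u_i=\frac14(N_cu_i^++u_i^-/N_c)$, where
\begin{align}
u_1^+={}&A_0[2u_1-(\xi-z)u_2]+(B_0-A_1\partial)[2u_1+(\xi-z)u_2]\nn
&+A_1\rho+C_0[4\xi u_2-(1-\xi)\rho],\\
u_2^+={}&2(A_0+B_0+A_1\partial)u_2+A_1(\rho-4\xi u_2)'-B_1\rho'-A_2\rho'',\\
u_1^-={}&\bar A_0[2u_1-\rho+(z+3\xi)u_2]-(\bar B_0+\bar A_1\partial)[2u_1-\rho+(\xi-z)u_2]\nn
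&+\bar A_1\rho-C_0[4\xi u_2-(1-\xi)\rho],\\
u_2^-={}&2(\bar A_0-\bar B_0+\bar A_1\partial)u_2+\bar A_1(\rho-4\xi u_2)'+\bar B_1\rho'-\bar A_2\rho''.\label{u2m}
\end{align}
The $(23)$ channel follows from $Q_1\leftrightarrow Q_2$ and $s_{13}\leftrightarrow s_{23}$.

Inserted in (\ref{master}), these are the complete one-loop amplitudes. Equations (\ref{ginv})--(\ref{udef}) return them to the covariant basis, and (\ref{hel}) gives the helicity amplitudes.

\subsection{Summing the Expansion}

Feynman's parameter formula for $(1-\zeta)^{1-h-r}(1+\zeta)^{1-h-r}(1-\zeta z)^{-1}$, expanded in $\zeta$, shows that (\ref{A}) is the same as
\begin{equation}
A_rg=\frac{2^r\,\Gamma(2h)}{\Gamma(h)\Gamma(h+r-1)}\int_0^1d^3y\;\delta\Big(1-\sum_iy_i\Big)(y_1y_2)^{h+r-2}\,g(y_1-y_2+y_3z).\label{int}
\end{equation}
The map $B_r$ has one more factor $y_3$. The map $C_r$ is an integral over $-1\le\xi\le1$ with weight proportional to $(1-\xi^2)^{h+r-1}$. For $r=0$, (\ref{int}) is continued from $\epsilon<0$ by the usual endpoint subtractions, which involve only values and derivatives of $g$ on the same domain.

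In the $(12)$ channel, (\ref{int}) samples the tree coefficients at
\begin{equation}
(s_{13},s_{23})\to y_1(0,w)+y_2(w,0)+y_3(s_{13},s_{23}),
\end{equation}
and similarly in the others. This never increases $|s_{12}|+|s_{13}|+|s_{23}|$. Suppose the tree coefficients are analytic in the region $|s_{12}|+|s_{13}|+|s_{23}|<R$. Their Taylor series then converge there, with all derivatives, uniformly on compact sets. Hence the one-loop series converges in the same region, away from $s=0$ and $w=0$. Its sum is given by (\ref{g1})--(\ref{u2m}) applied to the unexpanded coefficients.

For the top quark, the tree coefficients are those of the one-loop amplitudes \cite{LO} with the $HFF$ term removed. Their Feynman denominators are $m_t^2-\sum y_{ij}s_{ij}$ with $0\le y_{ij}\le\frac14$, so $R=4m_t^2$. In the large mass expansion \cite{Smirnov} of the two-loop amplitude, the region with both loops hard is rational in the $s_{ij}$ at each order. The only other region is the one computed here and in \cite{Schmidt}. It therefore contains every logarithm of the kinematic invariants, at every order in $1/m_t$.

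\subsection{The First Two Orders}

Let $U=U_1+U_2+U_3$ and $Q_\pm=Q_1\pm Q_2$. At relative order $M^{-2}$ the basis is $T$ and $Q_+$. At order $M^{-4}$ it consists of their multiples by $m_h^2$, together with $U$, $s_{12}Q_+$ and $(s_{23}-s_{13})Q_-$. Since $s$ and $w$ pass through the averages, the following list covers both orders exactly in $\epsilon$.

Write $\kappa_\pm=\kappa\pm1$ and $\sigma=\kappa_+\nu/(h+1)$. In the $(12)$ channel, terms in $T$ and $U_i$ belong to $\widetilde G_{12}$ and terms in $Q_\pm$ to $\widetilde Q_{12}$:
\begin{align}
T\to{}&N_c\Big[\eta T-\frac{\kappa\epsilon\nu}{s}U_3+\frac{\kappa\nu}4Q_+\Big],\nn
U\to{}&N_c\Big[\eta U-\nu(U_1+U_2)-\frac{\nu w}2T+\epsilon\nu\Big(\kappa+\frac w{2s}\Big)U_3\Big]
-\frac{N_c\nu}4\big[(w+\kappa s)Q_++(h+1)dQ_-\big],\nn
Q_+\to{}&\frac{2n_f\epsilon\nu}{s}U_3-\Big[\frac1{N_c}\Big(\eta+\kappa_+\frac{2h-1}{2h}\Big)+2h^2\nu n_f\Big]Q_+,\nn
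dQ_-\to{}&-n_f\nu\big[2(U_1+U_2)+wT-hwQ_+\big]\nn
&-\frac1{N_c}\Big[\Big(\frac\eta h-\frac{\kappa_-\nu}2\Big)dQ_--\Big(\frac1h+\kappa_-h\nu\Big)wQ_+\Big].
\end{align}
In the $(13)$ channel $\widetilde Q_{13}=(N_cK^++K^-/N_c)Q^{(0)}$, with
\begin{align}
K^+Q_1={}&\Big(\eta+1+\frac{\kappa\epsilon}{2h}\Big)Q_1,\qquad K^-Q_1=\Big(1+\frac{\kappa\epsilon}{2h}\Big)Q_1,\nn
K^+Q_2={}&\Big(\eta+1-\frac1h+\frac{\kappa_+h\nu}2\Big)Q_2+\frac\epsilon{4s}\Big(\frac{\kappa_-w}h+\kappa_+\nu d\Big)Q_1,\nn
K^-Q_2={}&\Big(1-\frac1h+\frac{\kappa_+(h+1)\nu}2\Big)Q_2+\frac\epsilon{4s}\Big(\frac{\kappa_-w}h-\kappa_+\nu d\Big)Q_1,\nn
K^+dQ_1={}&\Big(\eta d-\frac{w+d}{2h}+\frac{\kappa\epsilon\nu d}2\Big)Q_1+\kappa h\nu s\,Q_2,\nn
K^-dQ_1={}&-\Big(\frac{w+d}{2h}+\frac{\kappa\epsilon\nu d}2\Big)Q_1+\kappa(h+1)\nu s\,Q_2,\nn
K^+dQ_2={}&\Big[(\eta-2\nu)d+\frac{w-d}2\Big(\frac1h-h\sigma\Big)+\frac{\kappa_-h\nu w}2\Big]Q_2
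+\frac\epsilon{4s}\big(\sigma d^2+\kappa_-\nu wd+h\sigma w^2\big)Q_1,\nn
K^-dQ_2={}&\frac12\Big[\frac{w-d}h+(3-\kappa)\nu d+\kappa_-(h+1)\nu w-\sigma(d+hw)\Big]Q_2\nn
&+\frac\epsilon{4s}\big(\sigma d^2-\kappa_-\nu wd+h\sigma w^2\big)Q_1 .
\end{align}
For $HFDJ$, the $1/s$ term of $K^+Q_2$ reproduces the kinematic rational term in \cite{Neill}. The corresponding $1/N_c$ term from $K^-Q_2$ is absent there.

\subsection{Checks}

Only the $p=0$ terms of $A_0$ and $B_0$ are singular, and $A_0g$ and $B_0g$ both equal $-g(z)/\epsilon+O(1)$. In (\ref{g1})--(\ref{u2m}) these poles cancel from all terms that change the parton species, and from $u_i^-$. What remains is $-1/\epsilon$ times the tree amplitude, with color factor $N_c$ for a $gg$ or $qg$ pair and $-1/N_c$ for $q\bar q$. This is the universal soft singularity \cite{Catani}, for every operator.

The universal collinear poles are $-\frac32\beta_0/\epsilon$ for $ggg$ and $-(3C_F+\frac12\beta_0)/\epsilon$ for $q\bar qg$, in units of $\alpha_s/4\pi$, with $\beta_0=\frac{11}3N_c-\frac23n_f$. Write the counterterm that leaves only these poles as $(\mathcal Z-\frac32\beta_0)/\epsilon$ acting on the tree amplitude. Summing the three channels gives
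\begin{equation}
\mathcal ZT=6N_cT,\qquad\mathcal ZQ_+=\big(\tfrac{11}3N_c+\tfrac83C_F\big)Q_+ .
\end{equation}
These are the anomalous dimensions in Eqs.~(70) and (71) of \cite{DLZ}.

At the next order define
\begin{equation}
\hat U=U+\tfrac12m_h^2T,\qquad\hat X=\big(s_{12}-\tfrac13m_h^2\big)Q_+,\qquad\hat Y=(s_{23}-s_{13})Q_-+\tfrac13m_h^2Q_+ .
\end{equation}
Then
\begin{align}
\mathcal Z\hat U&=\tfrac{20}3N_c\hat U+\tfrac1{12}N_c(2\hat Y-\hat X),\nn
\mathcal Z\hat X&=7N_c\hat X-\Big(\frac{N_c}4+\frac5{12N_c}\Big)\hat Y,\nn
\mathcal Z\hat Y&=\Big(\frac{23N_c}4-\frac{25}{12N_c}-\frac{2n_f}3\Big)\hat Y+\frac{n_f}3\big(\hat X+4\hat U\big).
\end{align}
Mixing at this dimension has been studied before \cite{Morozov}, and I use it only as a test. The matrix must be symmetric in the inner product given by the three-parton phase space integral, summed over color, flavor and helicity. That integral gives
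\begin{equation}
(\hat U,\hat U):(\hat X,\hat X):(\hat X,\hat Y):(\hat Y,\hat Y)=9N_c:32n_f:16n_f:80n_f ,
\end{equation}
and the matrix is indeed symmetric. This relates all of the cuts with quarks to one another.

Finally, in the pure gluon theory the eigenvalues of $(2\mathcal Z-3\beta_0)/N_c$ are $1$ for $T$ and $7/3$ for $\hat U$. One order higher, working modulo $m_h^2$, the choices $\beta=s_{12}^2+s_{13}^2+s_{23}^2$ and $\alpha_3=s_{12}$ give $17/3$ and $71/15$. These are the one-loop values of \cite{JRY}.

\section{Conclusions}

I have given the one-loop amplitudes for a Higgs boson and three partons to all orders in the heavy mass expansion, for gluon and quark operators and exactly in $\epsilon$. High tensor rank turns out to be no obstacle. Each cut depends on the operator only through polynomials in one angle, and one generating function integrates all of them.

The formulas apply to any heavy sector that respects the symmetries of Sec.~II, since the matching coefficients enter only through the tree amplitude. A complete two-loop prediction for the top quark also needs the two-loop hard region, which I have not computed.

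\end{document}
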